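\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\per}{\opname{per}}
\newcommand{\add}{\opname{add}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\cvp}{\opname{cv}^{+}}
\newcommand{\exdv}{\opname{exdv}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cf}{\mathcal{F}}
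\newcommand{\cu}{\mathcal{U}}
\newcommand{\cw}{\mathcal{W}}

\begin{document}

\title[c-vectors and exceptional modules]{C-vectors of piecewise hereditary algebras and cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fu, the positive $c$-vectors of a quasitilted algebra are the dimension vectors of its exceptional modules. We determine the types in which this equality extends to all piecewise hereditary algebras and to all cluster-tilted algebras. Let $\ch$ be a connected hereditary abelian category with a tilting object. We prove that the equality holds for every algebra derived equivalent to $\ch$ if and only if $\ch$ is of Dynkin, Euclidean or tubular type or has rank two. The same condition is necessary and sufficient for the equality to hold for every cluster-tilted algebra of type $\ch$. The counterexamples among cluster-tilted algebras use a quadratic equation for $c$-vectors in rank three, which is proved in the appendix.
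\end{abstract}

\maketitle

\section{introduction}
The $c$-vectors of a cluster algebra were defined by Fomin--Zelevinsky~\cite{FZ07}. Using the $\tau$-tilting theory of Adachi--Iyama--Reiten~\cite{AIR}, Fu~\cite{Fu} attached $c$-vectors to any finite-dimensional algebra $A$. For a cluster-tilted algebra they agree with those of the corresponding cluster algebra. Every positive $c$-vector of $A$ is the dimension vector of a brick ({\it cf.}~\cite{Asai,Treffinger}), and one would like to know which bricks occur.

The best understood answer is the equality
\[\cvp(A)=\exdv(A)\]
between the set of positive $c$-vectors and the set of dimension vectors of exceptional modules. N\'ajera Ch\'avez proved it for hereditary algebras~\cite{NC1} ({\it cf.} also~\cite{ST}) and for representation-finite cluster-tilted algebras~\cite{NC2}. Fu proved it for quasitilted algebras~\cite[Theorem 4.8]{Fu} and for representation-directed algebras. For an arbitrary piecewise hereditary algebra he obtained the inclusion $\cvp(A)\subseteq\exdv(A)$. The same inclusion holds for cluster-tilted algebras of hereditary algebras~\cite{Nagao,NC1}. The examples in~\cite{NC1} of rigid modules whose dimension vectors are not $c$-vectors are not bricks, so they leave the reverse inclusion undecided. Treffinger~\cite{Treffinger} raised the problem of classifying the algebras for which the equality holds. By Demonet--Iyama--Jasso~\cite{DIJ} and Asai~\cite{Asai}, a brick gives a $c$-vector as soon as it generates a functorially finite torsion class, but an exceptional module need not do so.

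In this paper we settle the question for whole derived equivalence classes and whole mutation classes. Let $\ch$ be a connected hereditary abelian category with a tilting object. Suppose that $\ch$ is of Dynkin, Euclidean or tubular type, or has rank two. We prove that $\cvp(A)=\exdv(A)$ for every algebra $A$ derived equivalent to $\ch$ and for every cluster-tilted algebra $A$ of type $\ch$. In particular, this describes the $c$-vectors of a skew-symmetric cluster algebra of affine type with respect to an arbitrary initial seed. For every other $\ch$, we construct infinitely many algebras derived equivalent to $\ch$, and infinitely many cluster-tilted algebras of type $\ch$, for which the equality fails. These statements are Theorems~\ref{t:piecewise} and~\ref{t:cluster}. Thus Fu's theorem does not extend to all piecewise hereditary algebras, and it already fails for algebras with three simple modules and global dimension two. We do not determine which individual algebras of wild type satisfy the equality.

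The positive results rest on an analysis of modules lying in tubes. For cluster-tilted algebras of Euclidean type, the rigid modules and the bricks in a tube were classified by Marsh--Reiten~\cite{MR}. The case distinction in Proposition~\ref{p:tame cluster} is close to their work, although we do not use their results. The counterexamples rest on the fact that the Euler form can be negative on every weight for which a given exceptional module is semistable.

The paper is organized as follows. Section~\ref{S:recollection} collects the results that we quote. In Section~\ref{S:c-modules} we give criteria for a module to realize a $c$-vector. Piecewise hereditary algebras are treated in Section~\ref{S:piecewise} and cluster-tilted algebras in Section~\ref{S:cluster}. Appendix~\ref{S:appendix} contains the quadratic equation in rank three.

{\it Notations.} The field $k$ is algebraically closed and $D=\Hom_k(?,k)$. Algebras are basic and finite-dimensional, and modules are finite-dimensional right modules. The suspension functor is $\Sigma$ and the Nakayama functor is $\nu$. A {\it brick} is a module $M$ with $\End(M)=k$. It is {\it exceptional} if moreover $\Ext^1(M,M)=0$. An arrow $x\to y$ in the quiver of an algebra corresponds to a map $P_y\to P_x$ of indecomposable projective modules.

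\section{Recollection}\label{S:recollection}
\subsection{Presilting objects and $c$-vectors}\label{s:presilting}
We follow~\cite{AIR,Fu}. Let $A$ be an algebra with $n$ simple modules. We identify the Grothendieck group of $\per A$ with $\Z^n$ by means of the indecomposable projective modules. For a $2$-term presilting object $Q$, put
\[\cw(Q)=\{N\in\mod A\mid \Hom(Q,N)=0=\Hom(Q,\Sigma N)\}.\]
On $\mod A$ the functor $\Hom(Q,?)$ is left exact and $\Hom(Q,\Sigma?)$ is right exact. The difference of their dimensions at $N$ is $\theta\cdot\dimv N$, where $\theta=[Q]$. Hence for $N\in\cw(Q)$, a submodule $N'$ and a quotient $N''$ of $N$, we have
\begin{equation}\label{e:semistable}
\theta\cdot\dimv N=0,\qquad \theta\cdot\dimv N'\leq 0,\qquad \theta\cdot\dimv N''\geq 0.
\end{equation}
By~\cite{AIR}, the classes of the non-isomorphic indecomposable summands of $Q$ are linearly independent. Moreover, the two terms of $Q$ in minimal form have no common nonzero summand. So these classes never have opposite signs in a coordinate.

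\begin{theorem}[\cite{Jasso}, {\cite[Theorem 4.12]{DIRRT}}]\label{t:Jasso}
The category $\cw(Q)$ is closed under kernels, cokernels and extensions. There is a $2$-term silting object $T$ with $Q\in\add T$ such that $\Hom(T,\Sigma\cw(Q))=0$ and $\Hom(T,?)$ induces an equivalence
\[\cw(Q)\cong\mod\big(\End_A(H^0T)/[H^0Q]\big).\]
If $Q$ is basic with $s$ indecomposable summands, then $\cw(Q)$ has $n-s$ simple objects.
\end{theorem}

We call an $A$-module $M$ a {\it $c$-module} if there is a $2$-term silting object $T$ with $\Hom(T,M)=k$ and $\Hom(T,\Sigma M)=0$. By~\cite[Proposition 3.2]{Fu}, $\cvp(A)$ is the set of dimension vectors of $c$-modules. If $A$ is piecewise hereditary, then every $c$-module is exceptional. This is what the proof of~\cite[Proposition 4.5]{Fu} shows.

For a brick $M$, let $\ct(M)$ be the smallest torsion class and $\cf(M)$ the smallest torsion-free class containing $M$. A nonzero module in $\ct(M)$ receives a nonzero map from $M$, and a nonzero module in $\cf(M)$ has a nonzero map to $M$. The brick $M$ is {\it left finite} if $\ct(M)$ is functorially finite and {\it right finite} if $\cf(M)$ is. If $\Ext^1(X,\Fac X)=0$, then $X$ is $\tau$-rigid and $\Fac X$ is a functorially finite torsion class~\cite{AS}. In particular, $\tau$-rigid bricks are left finite.

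\begin{lemma}[\cite{Asai}, {\it cf.} also~\cite{DIJ,Treffinger}]\label{l:Asai}
Let $M$ be a brick.
\begin{itemize}
\item[(1)] A nonzero map $N\to M$ with $N\in\ct(M)$ is surjective, and its kernel lies in $\ct(M)$.
\item[(2)] If $M$ is left finite, then $M$ is a $c$-module.
\end{itemize}
\end{lemma}

\subsection{Hereditary categories}\label{s:hereditary}
From now on $\ch$ is a connected hereditary abelian $k$-category with finite-dimensional morphism and extension spaces and with a tilting object. Its {\it rank} is the rank of its Grothendieck group. By Happel's theorem~\cite{Happel}, $\ch$ is derived equivalent to $\mod H$ for a hereditary algebra $H$, or to $\coh\X$ for a weighted projective line $\X$. We call $\ch$ {\it tame} if it is of Dynkin, Euclidean or tubular type, and {\it wild} otherwise.

An indecomposable object of $\der^b(\ch)$ is {\it transjective} if some triangle equivalence takes it to a projective module over a hereditary algebra. It is {\it of tube type} if some triangle equivalence takes it to a sheaf of finite length on a weighted projective line. If $\ch$ is tame, every indecomposable object is of one of these two kinds~\cite{GL,LM}. If $\ch$ has rank two, every exceptional object is transjective.

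The finite length sheaves on $\X$ form a direct sum of uniserial categories, the tubes. If $V$ is a vector bundle and $Y$ has finite length, then $\Hom(Y,V)=0=\Ext^1(V,Y)$. Let $\cu$ be a tube of rank $r$ with simple objects $S_i$, $i\in\Z/r$, where $\tau S_i=S_{i-1}$. For integers with $q-p\geq2$, let $(p,q)$ be the indecomposable object whose composition factors from socle to top are $S_{p+1},\dots,S_{q-1}$. Thus $(p,q)\cong(p+r,q+r)$ and $\tau(p,q)=(p-1,q-1)$.

If $p\leq p'\leq q-2$ and $q\leq q'$, there is a {\it standard map} $(p,q)\to(p',q')$ with image $(p',q)$. As $(p',q')$ runs through its translates by multiples of $r$, the standard maps form a basis of the morphism space. A composite of standard maps $(p,q)\to(p',q')\to(p'',q'')$ is standard if $p''\leq q-2$ and is zero otherwise. By Serre duality,
\begin{equation}\label{e:crossing}
\Ext^1((p,q),(p',q'))\neq0\iff p'<p<q'<q\ \text{ for some translate of }(p',q').
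\end{equation}
In particular, $(p,q)$ is rigid if and only if $q-p\leq r$.

For wild hereditary algebras we use the following results; see also the survey~\cite{Kerner96}.
\begin{theorem}\label{t:wild}
Let $H$ be a connected wild hereditary algebra with $n$ simple modules.
\begin{itemize}
\item[(1)] {\rm(\cite{Kerner89})} If $U$ and $V$ are regular, then $\Hom(\tau^lU,V)=0$ for $l\gg0$.
\item[(2)] {\rm(\cite{Ringel,Kerner96})} If $n\geq3$, there is a quasi-simple regular exceptional module $X$.
\item[(3)] {\rm(\cite{Strauss,CBK})} Let $0\to\tau X\to E\to X\to0$ be the almost split sequence ending in such a module $X$. The perpendicular category $X^\perp=\{Y\mid\Hom(X,Y)=0=\Ext^1(X,Y)\}$ is equivalent to $\mod C$, where $C$ is connected wild hereditary with $n-1$ simple modules. The module $E$ lies in $X^\perp$ and is a regular brick over $C$.
\end{itemize}
\end{theorem}
In the situation of (3) we identify $\der^b(\mod C)$ with $\{Y\mid\RHom(X,Y)=0\}$. For $Y$ in this subcategory, Serre duality gives $\RHom(Y,\tau X)=0$. Hence
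\begin{equation}\label{e:E}
\RHom(Y,X)\cong\RHom(Y,E),\qquad\RHom(\tau X,Y)\cong\RHom(E,Y).
\end{equation}

If $\X$ is wild, then $\coh\X$ has a tilting object whose endomorphism algebra is a canonical algebra with at least three arms~\cite{GL}. This algebra is a one-point extension $C[Z]$, where $C$ is the path algebra of a wild star and $Z$ is indecomposable. Let $X$ be the projective $C[Z]$-module with radical $Z$. Then $\der^b(\mod C)=\{Y\mid \RHom(X,Y)=0\}$. Since $X/Z$ is simple injective, $\RHom(Y,X)\cong\RHom(Y,Z)$ for all such $Y$.

\subsection{Cluster categories}\label{s:cluster}
We follow~\cite{BMRRT,BKL}. The cluster category $\cc=\der^b(\ch)/F$, where $F=\tau^{-1}\Sigma$, is a $2$-Calabi--Yau triangulated category in which $\Sigma\cong\tau$. If $\ch=\coh\X$, every object of $\cc$ is represented by a sheaf, and for sheaves we have
\[\Hom_\cc(X,Y)=\Hom(X,Y)\oplus\Ext^1(X,\tau^{-1}Y).\]
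We refer to the two summands as the maps of degree $0$ and of degree $1$. A sheaf is rigid in $\cc$ if and only if it is rigid in $\coh\X$.

Let $T\in\cc$ be a basic cluster-tilting object. Then $B=\End_\cc(T)$ is a {\it cluster-tilted algebra of type $\ch$}. Its quiver has no loops or $2$-cycles, and it changes by quiver mutation when $T$ is mutated~\cite{BMR08,BKL}. The functor $G=\Hom_\cc(T,?)$ induces an equivalence $\cc/[\Sigma T]\cong\mod B$~\cite{BMR07,KR07}.

Every $Y\in\cc$ is the cone of a map $T^{-1}\to T^0$ in $\add T$. Applying $G$ gives a $2$-term complex $P_Y$ with $H^0(P_Y)=GY$ and $H^{-1}(\nu P_Y)=G\Sigma Y$. The assignment $Y\mapsto P_Y$ is a bijection from rigid objects to $2$-term presilting objects, and cluster-tilting objects correspond to silting objects~\cite[Section 4]{AIR}. By~\cite[Lemma 3.3]{Palu},
\begin{equation}\label{e:Palu}
\dim\Hom_\cc(Y,\Sigma Y')=\dim\Hom(P_Y,\Sigma P_{Y'})+\dim\Hom(P_{Y'},\Sigma P_Y).
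\end{equation}

\begin{theorem}[\cite{Amiot}, {\it cf.} also~\cite{BFPPT}]\label{t:Amiot}
Let $T\in\der^b(\ch)$ be a tilting complex such that $A=\End(T)$ has global dimension at most two. Then $T$ is cluster-tilting in $\cc$, and $\End_\cc(T)$ is the tensor algebra of the $A$-bimodule $\Ext^2_A(DA,A)$. Its quiver is obtained from that of $A$ by adding an arrow $y\to x$ for each minimal relation from $x$ to $y$.
\end{theorem}

\section{c-modules}\label{S:c-modules}
In this section $A$ is any algebra with $n$ simple modules. The first two lemmas are routine consequences of Theorem~\ref{t:Jasso} and the definition.

\begin{lemma}\label{l:simple}
An $A$-module $M$ is a $c$-module if and only if it is a simple object of $\cw(Q)$ for some $2$-term presilting object $Q$. In this case $\dimv M$ is primitive, and $Q$ can be chosen basic with $n-1$ indecomposable summands.
\end{lemma}
\begin{proof}
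If $M$ is simple in $\cw(Q)$, then $\Hom(T,M)=k$ and $\Hom(T,\Sigma M)=0$ for the object $T$ of Theorem~\ref{t:Jasso}. Conversely, let $T$ be a basic silting object as in the definition of a $c$-module. Write $T=X\oplus Q$ with $X$ indecomposable and $\Hom(X,M)=k$. Then $M\in\cw(Q)$, and $\dimv M$ is primitive because $[X]\cdot\dimv M=1$. The dimension vectors of the modules in $\cw(Q)$ are orthogonal to $n-1$ independent classes, so they are integer multiples of $\dimv M$. Hence $M$ is simple in $\cw(Q)$.
\end{proof}

\begin{lemma}\label{l:formal}
\begin{itemize}
\item[(1)] A module $M$ is a $c$-module if and only if $DM$ is a $c$-module over $A^{\rm op}$. In particular, right finite bricks are $c$-modules.
\item[(2)] Let $I$ be an ideal of $A$. If $Q$ is a $2$-term presilting (resp. silting) object over $A$, then so is $Q\otimes_AA/I$ over $A/I$.
\item[(3)] Let $\varepsilon$ be an idempotent and $A'=A/A\varepsilon A$. If $\exdv(A')\not\subseteq\cvp(A')$, then $\exdv(A)\not\subseteq\cvp(A)$.
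\end{itemize}
\end{lemma}
\begin{proof}
(1) The complex $Q^*=\Sigma\Hom_A(Q,A)$ is $2$-term presilting over $A^{\rm op}$, and $D\cw(Q)=\cw(Q^*)$. Now apply Lemmas~\ref{l:simple} and~\ref{l:Asai}.

(2) The tensor functor is full on projective modules, so it preserves the vanishing of $\Hom(Q,\Sigma Q)$. It also takes generators of $\per A$ to generators of $\per A/I$.

(3) An exceptional $A'$-module $M$ is exceptional over $A$. A $c$-module $N$ over $A$ with $\dimv N=\dimv M$ is an $A'$-module. By (2) and adjunction, $N$ is then a $c$-module over $A'$.
\end{proof}

The next lemma is modelled on the exchange pairs of~\cite{BMRRT}. For the description of $c$-vectors by images of maps in $2$-Calabi--Yau categories, compare~\cite{JY}.

\begin{lemma}\label{l:exchange}
Let $U$ and $V$ be $2$-term presilting objects with $\Hom(U,\Sigma V)=0$ and $\Hom(V,\Sigma U)=k$. Put $V^\dagger=H^{-1}(\nu V)$. Then $\Hom_A(H^0U,V^\dagger)=k$, and the image $M$ of a nonzero map $H^0U\to V^\dagger$ is a $c$-module.
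\end{lemma}
\begin{proof}
For a module $N$, Serre duality gives $\Hom(V,\Sigma N)\cong D\Hom_A(N,V^\dagger)$. For $2$-term complexes $Y,Y'$ of projective modules, $\Hom(Y,\Sigma Y')\cong\Hom(Y,\Sigma H^0Y')$. The first assertion follows.

Complete a nonzero map $V\to\Sigma U$ to a triangle $U\to Q\to V\to\Sigma U$. The induced maps from $\End(U)$ and from $\End(V)$ to $\Hom(V,\Sigma U)$ are surjective. Hence $\Hom(Q,\Sigma U)=0=\Hom(V,\Sigma Q)$. We also have $\Hom(U,\Sigma Q)=0$, so $Q$ is a $2$-term presilting object. As $M$ is a quotient of $H^0U$, we get $\Hom(Q,\Sigma M)=0$. Moreover,
\[\Hom(Q,M)\subseteq\Hom_A(H^0Q,V^\dagger)\cong D\Hom(V,\Sigma Q)=0.\]
Thus $M\in\cw(Q)$.

Let $N$ be a nonzero submodule of $M$ lying in $\cw(Q)$. The triangle gives
\[\Hom(U,N)\cong\Hom(V,\Sigma N)\cong D\Hom_A(N,V^\dagger)\neq0.\]
So there is a nonzero map $H^0U\to N\subseteq V^\dagger$. Its image must be $M$, whence $N=M$. The result follows from Lemma~\ref{l:simple}.
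\end{proof}

\section{c-vectors of piecewise hereditary algebras}\label{S:piecewise}
\subsection{Tame type}
\begin{proposition}\label{p:tame}
Let $A$ be derived equivalent to $\ch$, and let $M$ be an exceptional $A$-module which is transjective or of tube type in $\der^b(\ch)$. Then $M$ is left finite or right finite. In particular, $M$ is a $c$-module.
\end{proposition}
\begin{proof}
Suppose that $M$ is a projective module over a hereditary algebra. For indecomposable $N$, the complex $\RHom(M,N)$ has cohomology in at most one degree. An indecomposable $N\in\Fac M$ satisfies $\Hom(M,N)\neq0$, hence $\Ext^1_A(M,N)=0$. So $M$ is $\tau$-rigid and left finite.

Now regard $\mod A$ as a subcategory of $\der^b(\coh\X)$, with $M$ in a tube $\cu$ of rank $r$. Write $\ell$ for the length in $\cu$, and consider the sets
\begin{align*}
\mathcal{X}&=\{X\in\ct(M)\cap\cu\ \text{ indecomposable}\mid\Hom(X,M)\neq0\},\\
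\mathcal{Y}&=\{Y\in\cf(M)\cap\cu\ \text{ indecomposable}\mid\Hom(M,Y)\neq0\}.
\end{align*}
Both contain $M$.

Assume that $\mathcal X$ has an element $X$ of maximal length. We claim that $\Ext^1_A(X,\ct(M))=0$. Otherwise there is a non-split sequence $0\to N\to E\to X\to0$ in $\mod A$ with $N\in\ct(M)$ indecomposable. Since $\Hom(M,N)\neq0$, the object $N$ lies in $\cu$ or in $\Sigma\coh\X$. The second case is excluded by $\Hom(X,\Sigma N)\neq0$. So the sequence is also a short exact sequence in $\cu$. As $X$ is uniserial, some indecomposable summand $E'$ of $E$ maps onto $X$ in $\cu$. We have $E'\in\ct(M)$ and $\Hom(E',M)\neq0$, so $E'\in\mathcal X$. By maximality $E'\to X$ is an isomorphism. The sequence therefore splits, a contradiction.

By the claim, $\Fac X$ is a functorially finite torsion class. It contains $M$ by Lemma~\ref{l:Asai}(1), so it equals $\ct(M)$. Thus $M$ is left finite.

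Dually, assume that $\mathcal Y$ has an element $Y$ of maximal length. An indecomposable $N\in\cf(M)$ lies in $\coh\X$ or in $\Sigma^{-1}\coh\X$, so $\Hom(N,\Sigma Y)\neq0$ forces $N\in\cu$. In an extension $0\to Y\to E\to N\to0$ in $\cu$, the object $Y$ embeds into an indecomposable summand of $E$. As above, $Y$ is $\Ext$-injective in $\cf(M)$ and $M$ is right finite.

It remains to show that the lengths cannot be unbounded on both $\mathcal X$ and $\mathcal Y$. By Lemma~\ref{l:Asai}(1) and induction, every module in $\ct(M)\cap\cf(M)$ is filtered by copies of $M$. Since $M$ is rigid, this intersection is $\add M$. For $X\in\mathcal X$ and $Y\in\mathcal Y$, the image in $\mod A$ of any map $X\to Y$ thus lies in $\add M$. Hence
\[\dim\Hom(X,Y)\leq\dim\Hom(X,M)\cdot\dim\Hom(M,Y)\leq\ell(M)^2.\]
On the other hand, counting standard maps gives
\[\dim\Hom(X,Y)\geq\lfloor\min(\ell(X),\ell(Y))/r\rfloor.\]
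So the lengths are bounded on one of the two sets. The last assertion follows from Lemmas~\ref{l:Asai}(2) and~\ref{l:formal}(1).
\end{proof}

\begin{remark}
An exceptional module of projective dimension at most one is $\tau$-rigid, hence left finite. Dually, one of injective dimension at most one is right finite. This accounts for \cite[Theorem 4.8]{Fu}. Over a piecewise hereditary algebra, an exceptional module which is not a $c$-module must therefore have both dimensions at least two, and it can be neither transjective nor of tube type.
\end{remark}

\subsection{Wild type of rank three}\label{s:rank3}
Let $H$ be a connected wild hereditary algebra with three simple modules. Choose a quasi-simple regular exceptional module $M$, and let $E$ and $C$ be as in Theorem~\ref{t:wild} for $X=M$. Then $C$ is the Kronecker algebra with $m\geq3$ arrows. Let $R_1,R_2,\dots$ be its indecomposable preprojective modules, with almost split sequences
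\begin{equation}\label{e:AR}
0\to R_{j-1}\to R_j^m\to R_{j+1}\to0\qquad(j\geq2).
\end{equation}
Put
\[u_j=\dim\Hom(R_j,E),\qquad e=\dim\Ext^1(\tau M,M).\]

By~\eqref{e:E} we have $\Hom(E,M)\cong\End(E)=k$. Applying $\Hom(?,M)$ to $0\to\tau M\to E\to M\to0$, we get $\Hom(\tau M,M)=0$. So the Euler form satisfies $\langle E,E\rangle=\langle E,M\rangle=1-e$. It is negative on the regular $C$-module $E$, hence $e\geq2$. Since $\Ext^1(R_j,E)=0$ and $R_j\oplus R_{j+1}$ is a tilting $C$-module, we obtain
\begin{equation}\label{e:u}
u_{j+2}=mu_{j+1}-u_j,\qquad u_{j+1}^2-u_ju_{j+2}=u_j^2+u_{j+1}^2-mu_ju_{j+1}=1-e.
\end{equation}
In particular all $u_j$ are positive, and the differences $u_{j+1}-u_j$ strictly increase. For every sufficiently large $j$ we therefore have
\begin{equation}\label{e:large}
e<u_j<u_{j+1}<u_{j+2},\qquad mu_j=u_{j-1}+u_{j+1}<2u_{j+1}.
\end{equation}
Fix such a $j$ and set
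\[T=T_0\oplus T_1\oplus T_2=\Sigma^{-1}\tau M\oplus R_j\oplus R_{j+1},\qquad A_j=\End(T).\]

\begin{proposition}\label{p:rank3}
The object $T$ is a tilting complex, and $M$ is an exceptional $A_j$-module of dimension vector $d=(e,u_j,u_{j+1})$. Moreover:
\begin{itemize}
\item[(1)] the quiver of $A_j$ has $m$ arrows $2\to1$ and $u_{j+2}$ arrows $1\to0$, and there are $u_{j+1}$ minimal relations, all from $2$ to $0$;
\item[(2)] there is no nonzero $2$-term presilting object over $A_j$ whose class $\theta$ satisfies $\theta\cdot d=0$ and $\theta_0\leq0\leq\theta_2$;
\item[(3)] $d$ is not a $c$-vector of $A_j$.
\end{itemize}
\end{proposition}
\begin{proof}
We have $\RHom(R_i,\tau M)=0$ and $\RHom(\tau M,R_i)\cong\RHom(E,R_i)$ for all $i$. Here $\Hom(E,R_i)=0$ and $\Ext^1(E,R_i)\cong D\Hom(R_{i+2},E)$. So $\RHom(T,T)$ is concentrated in degree zero, $\Hom(T_v,T_w)=0$ for $v>w$, and
\[\dim\Hom(T_0,T_1)=u_{j+2},\quad\dim\Hom(T_1,T_2)=m,\quad\dim\Hom(T_0,T_2)=u_{j+3}.\]
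The object $T_1\oplus T_2$ generates $\{Y\mid\RHom(Y,\tau M)=0\}$, so $T$ generates $\der^b(\mod H)$. By~\eqref{e:E} and $\Hom(\tau M,M)=0$, the complex $\RHom(T,M)$ is concentrated in degree zero with dimension vector $d$. This proves the first assertion.

(1) Apply $\Ext^1(\tau M,?)$ to~\eqref{e:AR}. We see that the composition map
\[\Hom(T_1,T_2)\otimes\Hom(T_0,T_1)\to\Hom(T_0,T_2)\]
is surjective. Its kernel has dimension $mu_{j+2}-u_{j+3}=u_{j+1}$.

(2) Suppose that $Q$ is such an object, in minimal form. Its term $Q^0$ involves only vertices with $\theta_v>0$, and $Q^{-1}$ only vertices with $\theta_w<0$. The hypothesis gives $v>w$ for all such vertices, so $\Hom(Q^0,Q^{-1})=0$. Hence $\Hom(Q,\Sigma^iQ)=0$ for $i\neq0$, and $\langle Q,Q\rangle=\dim\End(Q)>0$.

On the other hand,
\[\langle Q,Q\rangle=\theta_0^2+\theta_1^2+\theta_2^2+u_{j+2}\theta_0\theta_1+m\theta_1\theta_2+u_{j+3}\theta_0\theta_2 .\]
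By hypothesis $\theta=x(0,-u_{j+1},u_j)+y(-u_j,e,0)$ with $x,y\geq0$. After substitution, the coefficient of $xy$ is
\[-2eu_{j+1}+meu_j+u_j(u_{j+1}u_{j+2}-u_ju_{j+3}).\]
By~\eqref{e:u}, the expression in parentheses equals $m(u_{j+1}^2-u_ju_{j+2})=m(1-e)$. Thus
\begin{equation}\label{e:negative}
\langle Q,Q\rangle=(1-e)\,x^2+(mu_j-2eu_{j+1})\,xy+(e^2+u_j^2-eu_ju_{j+2})\,y^2.
\end{equation}
All three coefficients are negative, by~\eqref{e:large} and $e\geq2$. This is a contradiction.

(3) Let $N$ be a $c$-module with $\dimv N=d$, and choose $Q\neq0$ with $N\in\cw(Q)$. Since $N$ is sincere, the simple projective module at $0$ is a submodule of $N$, and the simple injective module at $2$ is a quotient of $N$. By~\eqref{e:semistable}, the class of $Q$ contradicts (2).
\end{proof}

\begin{remark}
Let $H$ be the path algebra of the quiver with arrows $1\to2\to3$ and two arrows $1\to3$, and let $M$ be the simple module at $2$. Then $m=3$, $e=2$ and $(u_j)=(1,2,5,13,\dots)$. Already for $j=1$, the form~\eqref{e:negative} is $-(x^2+5xy+5y^2)$. So $(2,1,2)$ is the dimension vector of an exceptional $A_1$-module and is not a $c$-vector.
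\end{remark}

\subsection{Wild type of arbitrary rank}
We pass to higher rank by a variant of Bongartz's universal extension.

\begin{lemma}\label{l:lift}
Let $X\in\der^b(\ch)$ satisfy $\RHom(X,X)=k$, and let $T'$ be a tilting object of the triangulated category $\{Y\mid\RHom(X,Y)=0\}$. Assume that $\Hom(T',\Sigma^iX)=0$ for $i\neq0,1$. Consider the triangle
\[X^s\to T''\to T'\to\Sigma X^s\]
whose last map is given by a basis of $\Hom(T',\Sigma X)$. Then $T=X\oplus T''$ is a tilting complex, and $\End(T')$ is the quotient of $\End(T)$ by the ideal generated by $1_X$.
\end{lemma}
\begin{proof}
We have $\RHom(X,T'')\cong\RHom(X,X^s)$. The connecting map $\Hom(X^s,X)\to\Hom(T',\Sigma X)$ is bijective, so $\RHom(T'',X)$ is concentrated in degree zero. Since $\RHom(T'',T')\cong\RHom(T',T')$, there is a triangle
\[\RHom(T'',X^s)\to\RHom(T'',T'')\to\RHom(T',T')\to\Sigma\RHom(T'',X^s).\]
Its first and third terms are concentrated in degree zero. Hence so is its second term. Moreover $\End(T'')\to\End(T')$ is surjective, and its kernel consists of the maps factoring through $\add X$. Finally, $X$ and $T'$ generate $\der^b(\ch)$, so $T$ does.
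\end{proof}

\begin{proposition}\label{p:wild}
Let $\ch$ be wild of rank at least three. There is a connected wild hereditary algebra with three simple modules such that each algebra $A_j$ attached to it in Section~\ref{s:rank3} has the form $A/A\varepsilon A$, with $A$ derived equivalent to $\ch$ and $\varepsilon$ an idempotent.
\end{proposition}
\begin{proof}
Call a complex over a connected wild hereditary algebra {\it narrow} if it is isomorphic to $V\oplus\Sigma^{-1}V'$, where $V,V'$ are modules and $V$ has no preinjective summand. We begin with two observations on a connected wild hereditary algebra $C$.

(a) Let $T'$ be a narrow complex over $C$ and $Z$ an indecomposable $C$-module. For $l\gg0$ we have $\tau_C^{-l}T'=V\oplus\Sigma^{-1}V'$, where neither $V$ nor $V'$ has a preinjective summand. Indeed, $\tau_C^{-l}\Sigma^{-1}$ takes a given preinjective module to a preprojective one for $l\gg 0$. If $Z$ is not preprojective, we also have $\Ext^1(V\oplus V',Z)=0$ for $l\gg0$. For regular summands and regular $Z$, this follows from Theorem~\ref{t:wild}(1) and the Auslander--Reiten formula; the other cases are clear. If $Z$ is preprojective, we have instead $\Hom(V\oplus V',Z)=0$ for $l\gg0$.

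(b) Let $\mod C=X^\perp\subseteq\mod H$ as in Theorem~\ref{t:wild}. An indecomposable $C$-module which is not preinjective maps nontrivially to infinitely many indecomposable modules. So it is not preinjective over $H$ either.

Suppose first that $\ch=\mod H$. We show by induction on the rank that $A$ can be taken to be the endomorphism algebra of a narrow tilting complex. In rank three, the complex $T$ of Section~\ref{s:rank3} is narrow by (b).

In higher rank, choose $X,E,C$ as in Theorem~\ref{t:wild}. Let $T'$ be a narrow tilting complex over $C$ given by induction. Applying a power of $\tau_C^{-1}$ does not change $\End(T')$. By (a) and~\eqref{e:E}, we may thus assume that $T'=V\oplus\Sigma^{-1}V'$ with $\Ext^1(V\oplus V',X)=0$. Lemma~\ref{l:lift} then applies to $\Sigma^{-1}X$ and $T'$. It gives the tilting complex
\[\opname{Ker}f\ \oplus\ \Sigma^{-1}(\opname{Coker}f\oplus V'\oplus X),\]
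where $f:V\to X^s$ is the universal map. By (b), $V$ has no preinjective summand over $H$, and hence neither has its submodule $\opname{Ker}f$. So this complex is narrow, and the induction is complete.

Now let $\ch=\coh\X$, and take $C,Z,X$ as at the end of Section~\ref{s:hereditary}. The wild star has at least three vertices. So the previous case provides a narrow tilting complex $T'$ over $C$ with the required quotient. By (a), we may assume that $\RHom(T',X)\cong\RHom(T',Z)$ has cohomology in at most two consecutive degrees. Lemma~\ref{l:lift}, applied to a shift of $X$, finishes the proof.
\end{proof}

\begin{theorem}\label{t:piecewise}
The equality $\cvp(A)=\exdv(A)$ holds for every algebra $A$ derived equivalent to $\ch$ if and only if $\ch$ is tame or has rank two. In this case the $c$-modules over $A$ are exactly the exceptional modules. Otherwise the equality fails for infinitely many such algebras.
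\end{theorem}
\begin{proof}
All $c$-modules over $A$ are exceptional, by Section~\ref{s:presilting}. If $\ch$ is tame or has rank two, Proposition~\ref{p:tame} applies to every exceptional module and gives the converse. In the remaining cases, combine Propositions~\ref{p:rank3} and~\ref{p:wild} with Lemma~\ref{l:formal}(3). The dimensions of the resulting algebras are unbounded, since $\dim A_j\geq u_{j+2}$.
\end{proof}

\section{c-vectors of cluster-tilted algebras}\label{S:cluster}
We keep the notation of Section~\ref{s:cluster}. For hereditary algebras, the following lemma is known from~\cite{Nagao,NC1}.

\begin{lemma}\label{l:upper}
Every $c$-module over a cluster-tilted algebra $B$ is exceptional.
\end{lemma}
\begin{proof}
A $c$-module is simple in some $\cw(Q)$. By Theorem~\ref{t:Jasso}, $\cw(Q)$ is the module category of a quotient of $\End_B(GY)$ for some cluster-tilting object $Y$. This is a quotient of $\End_\cc(Y)$, whose quiver has no loops. As $\cw(Q)$ is closed under extensions, its simple objects are exceptional $B$-modules.
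\end{proof}

\subsection{Tame type}
\begin{proposition}\label{p:tame cluster}
If $\ch$ is tame, then every exceptional module $M$ over $B=\End_\cc(T)$ is a $c$-module.
\end{proposition}
\begin{proof}
Write $M=GX$ with $X$ indecomposable. If $X$ is rigid, then $M$ is a $\tau$-rigid brick and Lemma~\ref{l:Asai}(2) applies. Otherwise $X$ is of tube type. We may then assume that $\ch=\coh\X$, that $T$ is a sheaf, and that $X=(p,q)$ lies in a tube $\cu$ of rank $r$, with $q-p>r$.

Call a pair of integers $(s,t)$ an {\it arc} if the corresponding object of $\cu$ is a summand of $\tau T$. The set of arcs is stable under translation by $r$. By~\eqref{e:crossing}, every arc satisfies $t-s\leq r$, and no two arcs satisfy $s'<s<t'<t$. Say that an integer $v$ is {\it covered} if $s<v<t$ for some arc $(s,t)$. Let $T_f$ be the sum of the finite length summands of $T$. By~\eqref{e:crossing} and Serre duality,
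\begin{equation}\label{e:covered}
\begin{aligned}
p\text{ not covered}&\ \Longrightarrow\ \Hom(T_f,X)=0,\\
q\text{ not covered}&\ \Longrightarrow\ \Ext^1(T_f,\tau^{-1}X)=0.
\end{aligned}
\end{equation}

{\it Step 1: $p$ or $q$ is covered.} Suppose not, and take a non-split sequence $0\to X\to E\to X\to0$. By~\eqref{e:covered}, $\Hom_\cc(T_f,?)$ vanishes on its terms. For a vector bundle $V$, the functor $\Hom_\cc(V,?)$ agrees with $\Hom(V,?)$ on $\cu$ and is exact there. So $0\to M\to GE\to M\to0$ is exact, and it splits because $M$ is rigid. Hence $E$ is the sum of $X^2$ and an object of $\add\tau T$. Comparing lengths, we get $E\cong X^2$. This forces the original sequence to split, a contradiction.

The duality $\Sigma\mathbf{R}\mathcal{H}om(?,\mathcal O)$ of $\der^b(\coh\X)$ reverses composition series in $\cu$ and induces a duality of $\cc$. It takes $\tau T$ to a cluster-tilting object, and so induces a duality between the two corresponding module categories. By Lemma~\ref{l:formal}(1), we may therefore assume that $q$ is covered. Choose an arc $(s,t)$ with $s<q<t$ and $t-s$ maximal. Let $K$ be the corresponding summand of $\tau T$.

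{\it Step 2: $s\geq p+r$.} Suppose that $s<p+r$. From $p+r<q<t\leq s+r$ we see that there are standard maps
\[\tau^{-1}X=(p+1,q+1)\xrightarrow{\ g\ }K=(s,t)\longrightarrow(p+r-1,q+r-1)\cong\tau X,\]
and that their composite is nonzero. By Serre duality, there is a map $\varphi:X\to\Sigma\tau^{-1}X=FX$ with $\Sigma g\circ\varphi\neq0$. In $\cc$, the map $\varphi$ is an endomorphism of $X$ of degree $1$, hence nilpotent. It does not factor through $\add\tau T$, because $\Hom_\cc(\tau T,\Sigma K)=0$. So $G\varphi$ is a nonzero nilpotent endomorphism of the brick $M$, which is impossible.

{\it Step 3: $s=p+r$, and $p$ is not covered.} Suppose that $s>p+r$. Then $p+r\leq q-2$, so the standard map $h:(p,q)\to(p+r,q+r)$ is a nonzero nilpotent endomorphism of $X$. Since $Gh=0$, the map $h$ factors through $\add\tau T$ in $\cc$. Taking degree $0$ parts, it does so in $\coh\X$, and hence through summands lying in $\cu$. So $h$ is a composite of standard maps through some arc $(s',t')$. This gives $s'\leq p+r<s<q\leq t'$. As arcs do not cross, $t'\geq t$, which contradicts the choice of $(s,t)$. Thus $s=p+r$.

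An arc covering $s$ would likewise contain $(s,t)$ properly. So $s$ is not covered, and neither is $p$.

{\it Step 4: $M$ is an image as in Lemma~\ref{l:exchange}.} By Step 3, $K\cong(p,t-r)$ is a proper subobject of $X$. The quotient $Z=X/K$ has length $q-t+r<r$, so it is rigid. Since $GK=0$, the map $M\to GZ$ is injective.

Choose an exact sequence $0\to L'\to L\to X\to0$ with $L$ and $L'$ line bundles. Twisting by the canonical element does not change $X$. After twisting sufficiently often, we may assume that $\Ext^1(V,L')=0$ for each vector bundle summand $V$ of $T$. Since $\Hom(T_f,X)=0$ by~\eqref{e:covered}, the map $\Hom(T,L)\to\Hom(T,X)$ is surjective. The map $\Ext^1(T,\tau^{-1}L)\to\Ext^1(T,\tau^{-1}X)$ is surjective because $\coh\X$ is hereditary. Hence $GL\to M$ is surjective, and $M$ is the image of a nonzero map $GL\to GZ$.

The line bundle $L$ is rigid. It maps nontrivially to exactly one simple object of $\cu$, and this morphism space is one-dimensional. The composition factors of $Z$ are pairwise distinct. Therefore $\Hom_\cc(L,Z)=\Hom(L,Z)=k$.

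Put $U=P_L$ and $V=P_{\Sigma^{-1}Z}$, so that $H^0U=GL$ and $V^\dagger=GZ$. We have $\Hom(V,\Sigma U)\cong D\Hom_B(GL,GZ)\neq0$. Now~\eqref{e:Palu} gives $\Hom(V,\Sigma U)=k$ and $\Hom(U,\Sigma V)=0$. By Lemma~\ref{l:exchange}, $M$ is a $c$-module.
\end{proof}

\subsection{Wild type}
The algebra $A_j$ of Section~\ref{s:rank3} has global dimension two. By Theorem~\ref{t:Amiot}, the tensor algebra $B_j$ of $I=\Ext^2_{A_j}(DA_j,A_j)$ is cluster-tilted of type $\mod H$. Its quiver is an oriented triangle with
\[m\text{ arrows }2\to1,\qquad u_{j+2}\text{ arrows }1\to0,\qquad u_{j+1}\text{ arrows }0\to2.\]

\begin{proposition}\label{p:rank3 cluster}
The vector $d=(e,u_j,u_{j+1})$ lies in $\exdv(B_j)$ and not in $\cvp(B_j)$.
\end{proposition}
\begin{proof}
Regard $M$ as a $B_j$-module on which $I$ acts as zero. In the derived category of $A_j$, the complex $FM$ has no cohomology in positive degrees, and $H^0(FM)=M\otimes_{A_j}I$. Hence
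\[\Hom_{A_j}(M\otimes_{A_j}I,M)\cong\Hom(FM,M)\cong D\Hom(M,\Sigma^2M)=0.\]
So $I$ acts as zero on any self-extension of $M$ over $B_j$. Such an extension is an extension of $A_j$-modules and splits. Thus $M$ is exceptional over $B_j$.

Suppose that $d$ is the dimension vector of a $c$-module $N$. By Lemma~\ref{l:simple}, $N$ is simple in $\cw(Q)$ for a basic $Q$ with two indecomposable summands. Let $\theta=[Q]$. By Proposition~\ref{p:quadratic}, $\theta$ has no zero entry and $q_\theta(d)=1$. Both signs occur in $\theta$, because $\theta\cdot d=0$. So exactly one of the three sides of the triangle runs from a negative vertex to a positive vertex.

If this side is $0\to2$, then $Q\otimes_{B_j}A_j$ contradicts Proposition~\ref{p:rank3}(2), in view of Lemma~\ref{l:formal}(2). To treat the other sides, put
\[\sigma=d_0^2+d_1^2+d_2^2-md_1d_2-u_{j+2}d_0d_1-u_{j+1}d_0d_2.\]
By~\eqref{e:u} we have $\sigma+2u_{j+1}d_0d_2=e^2+(1-e)+e(1-e)=1$.

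If the side is $1\to0$, then $\sigma+2u_{j+2}d_0d_1=1$. This gives $u_ju_{j+2}=u_{j+1}^2$, contrary to~\eqref{e:u}. If the side is $2\to1$, then $\sigma+2md_1d_2=1$. This gives $mu_j=eu_{j+1}$, contrary to~\eqref{e:large}.
\end{proof}

The following reduction is standard ({\it cf.}~\cite{BMR08,FG}).
\begin{lemma}\label{l:reduction}
Let $\ch$ be wild of rank $n\geq4$. There is a connected wild hereditary algebra $C$ with $n-1$ simple modules such that every cluster-tilted algebra of type $\mod C$ has the form $B/B\varepsilon B$, with $B$ cluster-tilted of type $\ch$ and $\varepsilon$ an idempotent.
\end{lemma}
\begin{proof}
Up to derived equivalence, $\ch$ has a tilting object $T$ whose endomorphism algebra is a one-point extension of such an algebra $C$. For $\coh\X$, take the canonical tilting object. For $\mod H$, take the sum of the module $X$ of Theorem~\ref{t:wild} and a projective generator of $X^\perp$; it is rigid by~\eqref{e:E}.

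Let $X$ be the summand of $T$ at the extension vertex. All minimal relations of $\End(T)$ start at this vertex. By Theorem~\ref{t:Amiot}, the quiver of $\End_\cc(T)/[X]$ is therefore that of $C$.

By Iyama--Yoshino~\cite{IY}, the category $\{Y\in\cc\mid\Hom_\cc(X,\Sigma Y)=0\}/[X]$ is a $2$-Calabi--Yau triangulated category. It is algebraic, and its cluster-tilting objects are the images of those of $\cc$ which contain $X$. The image of $T$ has the acyclic quiver of $C$. By the recognition theorem of Keller--Reiten~\cite{KR08}, this category is the cluster category of $C$. The assertion follows.
\end{proof}

\begin{theorem}\label{t:cluster}
The equality $\cvp(B)=\exdv(B)$ holds for every cluster-tilted algebra $B$ of type $\ch$ if and only if $\ch$ is tame or has rank two. In this case the $c$-modules over $B$ are exactly the exceptional modules. Otherwise the equality fails for infinitely many such algebras.
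\end{theorem}
\begin{proof}
For tame $\ch$, apply Lemma~\ref{l:upper} and Proposition~\ref{p:tame cluster}. In rank two, $B$ is hereditary and Theorem~\ref{t:piecewise} applies.

Let $\ch$ be wild of rank at least three. If the rank is three, then $\ch$ is derived equivalent to a hereditary algebra. By repeated use of Lemma~\ref{l:reduction}, there is in any case a connected wild hereditary algebra of rank three such that each of its algebras $B_j$ has the form $B/B\varepsilon B$, with $B$ cluster-tilted of type $\ch$. Now use Proposition~\ref{p:rank3 cluster} and Lemma~\ref{l:formal}(3). The dimensions of the $B_j$ are unbounded.
\end{proof}

\begin{appendix}
\section{A quadratic equation for c-vectors in rank three}\label{S:appendix}
Quadratic equations for $c$-vectors, given by quasi-Cartan companions, have been studied in~\cite{Seven,LLM,EJLN}. We need a version in which the signs are read off from the $g$-vectors.

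Let $\cc$ be the cluster category of a hereditary algebra with three simple modules. Let $T$ be a basic cluster-tilting object, and let $\Gamma$ be the quiver of $B=\End_\cc(T)$. For $\theta\in\Z^3$, put
\[q_\theta(d)=\sum_vd_v^2+\sum_{(x\to y)\in\Gamma}\epsilon_{xy}\,d_xd_y,\qquad
\epsilon_{xy}=\begin{cases}+1&\text{if }\theta_x<0<\theta_y,\\-1&\text{otherwise}.\end{cases}\]

We recall how the class $\theta=[P_Y]$ of a rigid object $Y$ changes when $T$ is mutated at a vertex $z$~\cite[Section 3]{DK}. The new class $\theta'$ has $\theta'_z=-\theta_z$. For $v\neq z$ it has $\theta'_v=\theta_v+b\theta_z$, where $b$ is the number of arrows $z\to v$ if $\theta_z\geq0$, and the number of arrows $v\to z$ if $\theta_z\leq0$.

\begin{proposition}\label{p:quadratic}
Let $Y\in\cc$ be a basic rigid object with two indecomposable summands. Let $\theta=[P_Y]$, and let $d$ be the dimension vector of the simple object $N$ of $\cw(P_Y)$. Then $q_\theta(d)=1$. If $d$ is not a unit vector, then $\theta$ has no zero entry.
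\end{proposition}
\begin{proof}
By Lemma~\ref{l:simple}, $d$ is the primitive nonnegative vector orthogonal to the classes of both summands of $P_Y$. If $\theta_v=0$, then both classes vanish at $v$, so $d$ is the unit vector at $v$. This proves the last assertion. The equation is trivial for unit vectors, so assume that $d$ is not one. By~\eqref{e:semistable},
\begin{equation}\label{e:source}
\theta\geq0\text{ at the sources, and }\theta\leq0\text{ at the sinks, of the support of }N.
\end{equation}
The exchange graph of $\cc$ is connected~\cite{BMRRT}. We use induction on the number of mutations needed to make $\Gamma$ acyclic.

Suppose that $\Gamma$ is acyclic. Then $B$ is hereditary~\cite{BMR08} and $N$ is exceptional, so the Tits form takes the value $1$ at $d$. It suffices to show that $\epsilon_{xy}=-1$ for each arrow $x\to y$ in the support of $N$. Otherwise, by~\eqref{e:source}, $x$ is not a source and $y$ is not a sink of the support. This gives a path of length three in an acyclic quiver with three vertices, which is impossible.

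Now let $\Gamma$ be an oriented triangle. Mutate at a vertex $z$ which brings it closer to an acyclic quiver, and write $\Gamma',\theta',d'$ for the new data. It suffices to prove that $q_\theta(d)=q_{\theta'}(d')$. Reversing all arrows and replacing $\theta$ by $-\theta$ preserves $q_\theta$, the mutation rule and~\eqref{e:source}. So we may assume that $\theta_z>0$.

Let $\Gamma$ have $a$ arrows $x\to z$, $b$ arrows $z\to y$ and $c$ arrows $y\to x$. Then $\Gamma'$ has $a$ arrows $z\to x$ and $b$ arrows $y\to z$. It has $ab-c$ arrows $x\to y$ if $ab\geq c$, and $c-ab$ arrows $y\to x$ otherwise. The classes of both summands of $P_Y$ are nonnegative at $z$, so they are transformed by the same linear map. Hence
\[(\theta'_x,\theta'_y,\theta'_z)=(\theta_x,\theta_y+b\theta_z,-\theta_z),\qquad(d'_x,d'_y,d'_z)=(d_x,d_y,bd_y-d_z).\]
There is no sign ambiguity in $d'$, because $(d_x,d_y)\neq0$.

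The arrows between $y$ and $z$ have sign $-1$ in both forms. The quantity $\kappa=d_x^2+d_y^2+d_z^2-bd_yd_z$ is unchanged when $d$ is replaced by $d'$. If $d_x=0$, both forms equal $\kappa$. So let $d_x>0$.

Suppose that $\theta_x<0$. Then $\theta'_x<0$ and $\theta'_z<0$, so $\theta'\cdot d'=0$ forces $\theta'_y>0$. Whatever the sign of $ab-c$, we get
\[q_{\theta'}(d')=\kappa-ad_xd'_z+(ab-c)d_xd_y=\kappa+ad_xd_z-cd_xd_y=q_\theta(d).\]

Suppose that $\theta_x>0$. Then $\theta_y<0$. By~\eqref{e:source} applied to $\Gamma'$, the vertex $x$ is not a sink of $\Gamma'$, so $ab>c$. We get
\[q_{\theta'}(d')=\kappa+ad_xd'_z-(ab-c)d_xd_y=\kappa-ad_xd_z+cd_xd_y=q_\theta(d).\]
This completes the induction.
\end{proof}
\end{appendix}

\end{document}
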